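# The Kindler–Safra theorem for the symmetric group and for arbitrary product spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Boolean function on $S_n$ that is close to degree $d$ is close to a Boolean function of degree $d$, uniformly in $n$. We also prove that it is close to a decision tree of depth $O(d^4)$, with polynomial error. This settles both forms of a conjecture of Dafni, Filmus, Lifshitz, Lindzey and Vinyals. Both results also hold on every finite product space, with no dependence on the alphabets or the measures. For $d\ge3$ the first result implies Roth's theorem and admits no polynomial bound. A linear bound conjectured by Filmus fails for every $d\ge2$. We recover linear error by approximating with sparse polynomials.

## 1. Introduction

A function is *Boolean* if it takes values in $\{0,1\}$. Two functions are *$\delta$-close* if they differ with probability at most $\delta$. We consider two kinds of domain.

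* A *product space* is a finite set $X_1\times\dots\times X_N$ with any product probability measure. A function has degree at most $d$ if it is a sum of functions of at most $d$ coordinates each. A decision tree queries coordinates.
* The group $S_n$ carries the uniform measure. For a partial matching $M\subseteq[n]\times[n]$, let $x_M(\pi)$ indicate that $\pi(i)=j$ for all $(i,j)\in M$. The functions of degree at most $d$ form the space $V_d=\operatorname{span}\{x_M:|M|\le d\}$. A decision tree queries values $\pi(i)$ or $\pi^{-1}(j)$.

Let $f^{\le d}$ be the orthogonal projection of $f$ to degree at most $d$. Put $f^{=d}=f^{\le d}-f^{\le d-1}$ and $W^{>d}(f)=\|f-f^{\le d}\|_2^2$. Throughout, $d\ge1$, and constants $c,C>0$ and implied constants depend only on $d$ unless stated otherwise.

### Previous results

Let $f$ be Boolean with $W^{>d}(f)\le\varepsilon$.

On the uniform cube, $f$ is $O(\varepsilon)$-close to a Boolean function of degree at most $d$. This is due to Friedgut, Kalai and Naor [9] for $d=1$, and to Kindler and Safra [11] in general. Keller and Klein [10] proved it on slices whose density is bounded away from $0$ and $1$. On the biased cube, Dinur, Filmus and Harsha [3] showed, uniformly in the bias, that $f$ is $O(\varepsilon)$-close to a sparse polynomial and $O(\varepsilon^c)$-close to a Boolean function of degree at most $d$.

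On $S_n$, the case $d=1$ was treated by Ellis, Filmus and Friedgut [4] and settled sharply by Filmus [7]. For $d\ge2$, stability was known only for very sparse functions, of expectation $O(n^{-d})$ [5]. Dafni, Filmus, Lifshitz, Lindzey and Vinyals [2] showed that when $\varepsilon=0$, the function $f$ has a decision tree of depth $O(d^8)$. They wrote [2, §9]:

> We conjecture that if a Boolean function on the symmetric group is close to degree $d$, then it is close to a function computable by a decision tree of depth poly($d$); and perhaps even close to a Boolean degree $d$ function.

Filmus [7] conjectured that the distance to a Boolean function of degree $d$ is $O(\varepsilon)$ when $1/3\le\mathbb Ef\le2/3$.

Filmus and Minzer [8] recently remarked that their approximation of low-influence functions by narrow decision lists extends to $S_n$. Such lists can be far from every shallow decision tree, as the property of having a fixed point shows.

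### New results

**Theorem 1 (stability).** For every $d$ and $\delta>0$ there is $\varepsilon>0$ such that the following holds on every $S_n$ and every product space. Every Boolean $f$ with $W^{>d}(f)\le\varepsilon$ is $\delta$-close to a Boolean function of degree at most $d$.

**Theorem 2 (decision trees).** On every $S_n$ and every product space, every Boolean $f$ with $W^{>d}(f)\le\varepsilon$ is $C\varepsilon^{1/(2d)}$-close to a decision tree of depth at most $36d^4$.

These prove both forms of the conjecture in [2]. At $\varepsilon=0$, Theorem 2 also improves the depth $O(d^8)$ to $O(d^4)$.

**Theorem 3 (linear error).** For every $d$ there is a positive integer $D$ with the following property. For every Boolean $f$ on $S_n$ there is $Q=\sum_{|M|\le d}q_Mx_M$, with all $q_M\in D^{-1}\mathbb Z$, such that
$$\Pr[f\ne Q]\le D^2\,\mathbb E(f-Q)^2\le C\,W^{>d}(f).$$
For each $k$, at most $Cn^k\,\mathbb Ef$ of the coefficients with $|M|=k$ are nonzero.

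**Theorem 4 (no polynomial bound).** Let $d\ge3$ and let $\varepsilon>0$ be small. For arbitrarily large $n$ there is a Boolean $f$ on $S_n$, with $1/3\le\mathbb Ef\le2/3$ and $W^{>d}(f)\le\varepsilon$, such that every Boolean $h$ of degree at most $d$ satisfies
$$\Pr[f\ne h]\ge\exp\big(-C\sqrt{\log(1/\varepsilon)}\big).$$

Section 7 also refutes Filmus's conjecture for $d=2$. It shows that the exponent in Theorem 2 is optimal for $d=1,2$, and within a factor $2$ of optimal for every $d$. Our proof of Theorem 1 uses a hypergraph removal lemma and gives no explicit $\varepsilon$.

The main step is in Section 4. A shallow tree over a large alphabet can involve arbitrarily many coordinates, so a removal lemma does not apply to it directly. We replace the coordinates by boundedly many adaptively addressed *registers*, in a way that keeps track of degree. We then repair the function on the registers.

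## 2. Preliminaries

We use the following known results.

**(NS)** [13] A Boolean function of degree at most $d$ on $\{0,1\}^N$ depends on at most $d2^{d-1}$ variables. At each point, at most $2d^2$ single-bit flips change its value.

**(KS)** [11, 10]; this form is stated in [3]. Every Boolean $F$ on the uniform cube is $CW^{>d}(F)$-close to a Boolean function of degree at most $d$.

**(AT)** [1] Fix finite palettes $K_0,\dots,K_r$ with $|K_r|>1$. A *coloured hypergraph* assigns a colour in $K_j$ to each ordered $j$-tuple of distinct vertices, for $0\le j\le r$. Let $\mathcal P$ be a property preserved by isomorphisms and by restriction to vertex subsets. For every $\delta'>0$ there are $N_0$ and $\eta'>0$ such that the following holds. Suppose $G$ has at least $N_0$ vertices, and its restriction to a random $N_0$-set satisfies $\mathcal P$ with probability at least $1-\eta'$. Then some $G'$ on the same vertices satisfies $\mathcal P$, and the restrictions of $G$ and $G'$ agree on all but a $\delta'$ fraction of the $r$-sets.

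**(RS)** [14], using Behrend's construction. For large $q$ there is a tripartite graph with parts of size $q$ that has at least $q^2\exp(-C\sqrt{\log q})$ triangles, and in which each edge lies in exactly one triangle.

We also use the Efron–Stein decomposition $f=\sum_Sf_S$ on product spaces, and standard representation theory of $S_n$. In particular, $V_k\cap V_{k-1}^\perp$ is the sum of the isotypic components indexed by the partitions $\lambda=(n-k,\mu)$ with $\mu\vdash k$ [6].

### Derivatives on $S_n$

View a permutation as a perfect matching between $n$ rows and $n$ columns. Rows and columns are both called *lines*. Fixing a partial matching leaves a smaller symmetric group, and this restriction does not increase degree.

For a transposition $\tau$, put $\Delta_\tau f(\pi)=f(\pi)-f(\pi\tau)$. A *$k$-frame* $S$ is a sequence of rectangles $(i_t,i_t';j_t,j_t')$, $1\le t\le k$, using $2k$ distinct rows and $2k$ distinct columns. For $P\in V_k$ define
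$$\partial_SP=\Delta_{(i_1i_1')}\cdots\Delta_{(i_ki_k')}P(\pi),$$
where $\pi(i_t)=j_t$ and $\pi(i_t')=j_t'$ for all $t$.

Write $P=\sum_{|M|\le k}p_Mx_M$. A monomial contributes only if $M$ meets every pair of rows $\{i_t,i_t'\}$. Hence $\partial_SP$ is the signed sum of the $4^k$ coefficients $p_M$ for which $M$ has one edge in each rectangle. Each edge $(i_t,j_t')$ or $(i_t',j_t)$ contributes a factor $-1$. In particular, $\partial_SP$ does not depend on the rest of $\pi$, and $\partial_S$ vanishes on $V_{k-1}$.

A *$\gamma$-correlated copy* of $\pi$ is obtained by keeping each edge independently with probability $\gamma$ and rematching the other lines uniformly.

**Lemma 5.**

(a) If $n\ge3k$ and $P\in V_k$, then $\|P^{=k}\|_2^2\asymp n^k\,\mathbb E_S(\partial_SP)^2$. Here $S$ is a uniform $k$-frame, and the constants depend only on $k$.

(b) Fix $T$ and $\gamma\in(0,1)$. If $\pi'$ is a $\gamma$-correlated copy of a uniform $\pi$, then, uniformly over Boolean $f\in V_T$,
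$$\mathbb Ef(\pi)f(\pi')=\sum_{k\le T}\gamma^k\|f^{=k}\|_2^2+o(1)\qquad(n\to\infty).$$

*Proof.* Let $\lambda=(n-k,\mu)$. Counting standard tableaux gives
$$\binom{n-k}{k}\le\frac{\dim\lambda}{\dim\mu}\le\binom nk.\tag{1}$$
Take a subgroup $H$ with a one-dimensional character $\chi$, and average the projection onto $\chi$ over all conjugates of $(H,\chi)$. The result is central. Taking traces shows that it acts on the $\lambda$-component as the multiplicity of $\chi$ in $\lambda|_H$, divided by $\dim\lambda$.

(a) Let $H$ be generated by $k$ disjoint transpositions, and let $\chi$ be the sign. The averaged projection $Z$ satisfies $\mathbb E_S(\partial_SP)^2=4^k\langle P,ZP\rangle$, and it kills $V_{k-1}$.

By Pieri's rule, the multiplicity counts the ways to remove from $\lambda$ first $k$ vertical strips of size two and then the remaining boxes one at a time. Each strip has a box below the first row. There are only $k$ such boxes, so each strip has exactly one. Since $n-2k\ge k$, the first row imposes no further constraint. The multiplicity is therefore $\dim\mu$, and (1) gives the claim.

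(b) Let $H$ be the symmetric group on the discarded rows, and let $\chi$ be trivial. If $K\le n-k$ rows are kept, the multiplicity is $\binom Kk\dim\mu$ by the branching rule. Since $K/n\to\gamma$ in probability, (1) shows that the eigenvalue tends to $\gamma^k$. ∎

## 3. Decision trees: proof of Theorem 2

The proof is a robust version of the argument by maximal monomials due to Nisan and Smolensky and to Midrijanis (see [12]). In this section $m=2d^2+1$.

**Lemma 6.** Let $f$ be Boolean on a product space with $m$ coordinates. Let $v_b(y)$ be the variance of $f$ when coordinate $b$ of $y$ is resampled. Then
$$\mathbb E_y\min_bv_b(y)\le C\,W^{>d}(f)^{1/(2d)}.$$

*Proof.* Put $R=f-f^{\le d}$. Fix $y$ with $v=\min_bv_b(y)>0$. Resampling any one coordinate changes $f$ with probability at least $v$. Independently for each $b$, sample $y_b'$ conditioned on causing such a change. For $A\subseteq[m]$, let $y^A$ use $y'$ on $A$ and $y$ elsewhere.

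We claim that $|R(y^A)|\ge4^{-d}$ for some $A$ with $|A|\le2d$. Suppose not. For $d<|A|\le2d$, the integer
$$a_A=\sum_{B\subseteq A}(-1)^{|A\setminus B|}f(y^B)$$
equals the same sum with $R$ in place of $f$, so it is zero. Thus the polynomial $Q(z)=\sum_{|A|\le d}a_A\prod_{b\in A}z_b$ satisfies $Q(1_A)=f(y^A)$ whenever $|A|\le2d$.

As in [3], consider $Q^2-Q$. It has degree at most $2d$ and vanishes at all points of weight at most $2d$, so it vanishes on $\{0,1\}^m$. Hence $Q$ is Boolean, and all $m>2d^2$ flips at the origin change it. This contradicts (NS) and proves the claim.

For $|A|\le 2d$, the law of $y'_A$ has density at most $v^{-2d}$ with respect to unconditioned resampling. So, with $y'$ now unconditioned,
$$v^{2d}\le16^d\sum_{|A|\le2d}\mathbb E_{y'}R(y^A)^2.$$
Average over $y$ and apply Jensen's inequality. ∎

In a product space, "line" will mean coordinate.

**Lemma 7.** Let $1\le k\le d$. Let $f$ be Boolean on a product space, or on $S_n$ with $n\ge8dm$. There is a set $L$ of at most $4km$ lines such that the random restriction $f'$ obtained by querying $L$ satisfies
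$$\mathbb E\,W^{>k-1}(f')\le C\big(W^{>k}(f)+W^{>d}(f)^{1/(2d)}\big).$$

*Proof.* We treat $S_n$ first. Put $P=f^{\le k}$ and give each $k$-frame the weight $n^{-3k}(\partial_SP)^2$. For a set $U$ of lines, let $w(U)$ be the total weight of the frames inside $U$.

Suppose $U$ consists of $n'$ rows and $n'$ columns, where $n'\ge\max(3k,n/(2m))$. Fix any matching of the other lines, and let $P'$ be the resulting restriction of $P$. Lemma 5(a) gives
$$\|P'^{=k}\|_2^2\asymp w(U).\tag{2}$$

Choose $L$ of size at most $4km$ to minimize the weight $\theta$ of the frames avoiding $L$. After querying $L$, at least $n/2$ rows remain. By (2),
$$\mathbb E\,W^{>k-1}(f')\le2W^{>k}(f)+C\theta.$$
It remains to bound $\theta$, and we may assume $\theta>0$.

Fix integers $n_1,\dots,n_m$, as equal as possible, with sum $n$. Randomly partition the lines into $U_1,\dots,U_m$, where $U_b$ has $n_b$ rows and $n_b$ columns. The permutations respecting the partition form a product space with $m$ coordinates, on which $f^{\le d}$ has degree at most $d$. A uniform point of this random space is uniform in $S_n$.

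At each such point $\pi$, (2) gives
$$c\,w(U_b)\le\operatorname{Var}_bP(\pi)\le2\operatorname{Var}_bf(\pi)+2\,\mathbb E_b(f-P)^2(\pi),$$
where the subscript denotes resampling inside $U_b$. Take the minimum over $b$ and average. Lemma 6 and Jensen's inequality yield
$$\mathbb E\min_bw(U_b)\le C\big(W^{>d}(f)^{1/(2d)}+W^{>k}(f)\big).\tag{3}$$

Independently of the partition, sample frames $S_1,\dots,S_m$ in order. Choose each with probability proportional to weight among the frames that share no line with the earlier ones. At each step the available weight is at least $\theta$.

Let $E$ be the event that $S_b$ lies in $U_b$ for every $b$. Given the frames, $\Pr[E]\ge(4m)^{-4km}$, because $n_b\ge4k$. Given the partition, $\Pr[E]\le\min_bw(U_b)/\theta$. Thus $\theta\le C\,\mathbb E\min_bw(U_b)$, and (3) completes the proof for $S_n$.

For a product space, take the frames to be the $k$-sets $S$ of coordinates, with weights $\|f_S\|_2^2$. Then (2) is an equality for every $U$. Assign each coordinate independently to a uniform part $U_b$. The rest of the proof is unchanged. ∎

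*Proof of Theorem 2.* We may assume $\varepsilon\le1$. Apply Lemma 7 at every current leaf, successively for $k=d,d-1,\dots,1$. If a leaf is a symmetric group on fewer than $8dm$ points, query all its rows instead.

Restricting $f^{\le d}$ shows that the average of $W^{>d}$ over the leaves is always at most $\varepsilon$. Let $\eta_k$ be the average of $W^{>k}$ over the leaves after $d-k$ rounds. Then $\eta_d\le\varepsilon$, and Jensen's inequality gives
$$\eta_{k-1}\le C(\eta_k+\varepsilon^{1/(2d)}).$$
So the final average variance $\eta_0$ is at most $C\varepsilon^{1/(2d)}$. Labelling each leaf by its majority value gives error at most $2\eta_0$. The depth is at most $8dm+\sum_{k\le d}4km\le36d^4$. ∎

## 4. Repairing a decision tree

We first treat a bounded number of variables.

**Lemma 8.** For all $r,d$ and $\delta\in(0,1)$ there is $\eta\in(0,\delta]$ such that the following holds for every $q$. Let $\mathcal U$ be a family of subsets of $[r]$, and let
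$$G(y)=\sum_{U\in\mathcal U}g_U(y_U),\qquad y\in[q]^r,$$
where the $g_U$ take integer values in $[-2^d,2^d]$. If $\Pr[G\notin\{0,1\}]\le\eta$ under the uniform measure, then $G$ is $\delta$-close to a Boolean function of the form $\sum_{U\in\mathcal U}g'_U(y_U)$.

*Proof.* We may assume $q$ is large. To arrange this, give each variable a dummy component, and at the end fix these components by averaging.

Form a coloured hypergraph on $[r]\times[q]$. Each vertex $(u,a)$ carries the label $u$ as part of its colour. Each ordered tuple of at most $r$ distinct vertices also carries an integer in $[-2^d,2^d]$. For $U\in\mathcal U$, the tuple $((u,y_u))_{u\in U}$, in increasing order of $u$, carries $g_U(y_U)$. All other tuples carry zero.

Let $\mathcal P$ be the following property: whenever vertices $w_1,\dots,w_r$ have labels $1,\dots,r$, the integers on the tuples $w_U$, $U\in\mathcal U$, sum to $0$ or $1$. Apply (AT) with $\delta'=\delta r^{-r}$. A random $N_0$-set violates $\mathcal P$ with probability at most $N_0^r\eta$. So for small $\eta$ we obtain a hypergraph satisfying $\mathcal P$. For all but a $\delta$ fraction of $y$, it agrees with the original on the vertex set $\{(u,y_u):u\in[r]\}$.

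In particular, each part has a vertex whose label is unchanged. Replace each vertex whose label changed by such a vertex from the same part, and read $g'_U$ from the new hypergraph. ∎

**Proposition 9.** For all $d,T\ge1$ and $\delta\in(0,1)$ there is $\varepsilon_1>0$ such that the following holds for all $q,N$. Let $F$ be a Boolean function on the uniform space $\Omega=[q]^N$, computed by a decision tree of depth at most $T$. If $W^{>d}(F)\le\varepsilon_1$, then $F$ is $3\delta$-close to a Boolean function of degree at most $d$.

*Proof.* Assume that the tree never repeats a query. Let $I(x)$ be the set of coordinates queried on input $x$. For a partial assignment $\rho$, put
$$p(i\mid\rho)=\Pr[i\in I(x)\mid x\text{ extends }\rho].$$
Then $\sum_ip(i\mid\rho)\le T$.

**Step 1: registers and parameters.** Given $\theta\in(0,1]$, we define registers of height $h=0,\dots,T-1$ recursively. A register of height $h$ is a pair $v=(B,j)$, where $B$ is a closed set of $h$ registers of smaller height and $j$ is an integer with $1\le j\le T/\theta$. We write $B(v)=B$. A set $W$ of registers is *closed* if $B(u)\subseteq W$ for all $u\in W$.

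The set $\mathcal R$ of registers is finite, and its size $r$ depends only on $T$ and $\theta$. Every closed set of size less than $T$ occurs as some $B(v)$. Order $\mathcal R$ by increasing height, breaking ties arbitrarily.

Let $\eta=\eta(\theta)$ be given by Lemma 8 for $r,d,\delta$. Choose $\sigma=\sigma(\theta)\in(0,\theta)$ with
$$r^2\sigma/\theta+r2^r\sigma\le\eta/2.\tag{4}$$
Put $\theta_0=1$ and $\theta_{j+1}=\sigma(\theta_j)$ for $0\le j<J=\lceil T2^T/\delta\rceil$. Choose $\varepsilon_1$ so that $8^r\varepsilon_1\le\eta/2$ for each of $\theta=\theta_0,\dots,\theta_{J-1}$. These choices depend only on $d,T,\delta$.

For each $x$ there are at most $T2^T$ numbers $p(i\mid x_A)$ with $i\in I(x)$ and $A\subseteq I(x)$. The intervals $(\theta_{j+1},\theta_j)$ are disjoint. So for some $j<J$, with probability at least $1-\delta$ none of these numbers lies in $(\theta_{j+1},\theta_j)$. Fix such a $j$, and put $\theta=\theta_j$ and $\sigma=\theta_{j+1}$. Call $x$ *regular* if none of its numbers lies in $(\sigma,\theta)$.

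**Step 2: addresses.** Given $y\in[q]^{\mathcal R}$, we recursively assign each register an address $\alpha_v\in[N]\cup\{*\}$. Call a set $W$ *clean* if the addresses of its members, other than $*$, are distinct. A clean set defines a partial assignment $\rho_W$, which sets coordinate $\alpha_u$ to $y_u$ for each $u\in W$ with $\alpha_u\ne*$.

Let $v=(B,j)$. If $B$ is not clean, put $\alpha_v=*$. Otherwise list, in increasing order, the coordinates $i$ outside the domain of $\rho_B$ that satisfy
$$p(i\mid\rho_B)\ge\theta,\qquad p(i\mid\rho_{B'})\le\sigma\quad\text{for every closed }B'\subsetneq B.\tag{5}$$
The list has at most $T/\theta$ entries. Let $\alpha_v$ be its $j$th entry, or $*$ if there is none. Note that $\alpha_v$ depends only on $y_{B(v)}$.

Now let $y$ and $\omega\in\Omega$ be independent and uniform. For clean $W$, let $x^W$ be $\omega$ overwritten by $\rho_W$.

Suppose $B\subseteq W$ and $B$ is closed. Condition on the values $y_u$ for all $u\notin W\setminus B$, and suppose they make $B$ clean. Then for every $E\subseteq\Omega$,
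$$\Pr[W\text{ clean},\ x^W\in E]\le\Pr[x\in E\mid x\text{ extends }\rho_B].\tag{6}$$
To see this, start from $\rho_B$ and process the registers $u\in W\setminus B$ in order. The address of $u$ is known before $y_u$ is exposed. If it is an unassigned coordinate, write $y_u$ there, and otherwise do nothing. Finally fill the remaining coordinates from $\omega$. This produces a uniform extension of $\rho_B$, which equals $x^W$ whenever $W$ is clean.

**Step 3: two rare events.** First, let $W$ be closed and suppose $B(v)\not\subseteq W$. Apply (6) with $B=W\cap B(v)$, a proper closed subset of $B(v)$. The conditioning fixes $y_{B(v)}$, and hence fixes $\alpha_v$. If $\alpha_v\ne*$, then $B$ is clean and $p(\alpha_v\mid\rho_B)\le\sigma$. Therefore
$$\Pr[W\text{ clean},\ \alpha_v\in I(x^W)]\le\sigma.\tag{7}$$

Second, for distinct registers $v,w$,
$$\Pr[\alpha_v=\alpha_w\ne*]\le\sigma/\theta.\tag{8}$$
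This event is impossible if $B(v)=B(w)$. Otherwise we may assume $B(v)\not\subseteq W:=B(w)$. For every $y$ in the event, $W$ is clean, and
$$\Pr_\omega[\alpha_v\in I(x^W)]=p(\alpha_w\mid\rho_W)\ge\theta.$$
So (8) follows from (7).

**Step 4: only small closed sets contribute.** For $U\subseteq\mathcal R$ define
$$g_U=\sum_{W\subseteq U}(-1)^{|U\setminus W|}F(x^W)$$
if $U$ is clean, and $g_U=0$ otherwise. If $\mathcal R$ is clean, Möbius inversion gives $F(x^{\mathcal R})=\sum_Ug_U$.

Suppose $|U|>d$. When $U$ is clean, the same alternating sum for $F^{\le d}$ vanishes, because different registers control different coordinates. By (6) with $B=\emptyset$ and Cauchy–Schwarz, $\mathbb Eg_U^2\le4^r\varepsilon_1$. Since $g_U$ is an integer,
$$\Pr[g_U\ne0]\le4^r\varepsilon_1.\tag{9}$$

By (4) and the choice of $\varepsilon_1$, with probability at least $1-\eta$ none of the events in (7), (8) and (9) occurs. Assume this, so that in particular $\mathcal R$ is clean. We show that $g_U=0$ for every $U$ that is not closed.

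For any $W$, the set $W^\circ=\{v\in W:B(v)\subseteq W\}$ is closed. Each $v\in W\setminus W^\circ$ has $B(v)\not\subseteq W^\circ$, so the tree does not query $\alpha_v$ on input $x^{W^\circ}$. Hence $F(x^W)=F(x^{W^\circ})$.

If $U$ is not closed, choose $v\in U$ with $B(v)\not\subseteq U$. Any register $u$ with $B(u)\subseteq U$ has $u\ne v$ and $v\notin B(u)$. So $(W\cup\{v\})^\circ=W^\circ$ for every $W\subseteq U\setminus\{v\}$, and the terms of $g_U$ cancel in pairs.

We can therefore fix $\omega$ so that, for all but an $\eta$ fraction of $y$, the set $\mathcal R$ is clean and
$$F(x^{\mathcal R})=\sum_{U\text{ closed},\ |U|\le d}g_U.$$
For closed $U$, the function $g_U$ now depends only on $y_U$. Lemma 8 supplies a function
$$G'(y)=\sum_{U\text{ closed},\ |U|\le d}g_U'(y_U)$$
that is Boolean for *every* $y$ and is $\delta$-close to the preceding sum. Call $y$ *good* if $\mathcal R$ is clean and $G'(y)=F(x^{\mathcal R})$. At least a $1-2\delta$ fraction of all $y$ are good.

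**Step 5: reading the registers from an input.** Given $x\in\Omega$ and $\xi\in[q]^{\mathcal R}$, define $y=y(x,\xi)$ recursively. Put $y_v=x_{\alpha_v}$ if $\alpha_v\ne*$, and $y_v=\xi_v$ otherwise. Let
$$h_\xi(x)=G'(y(x,\xi)).$$
This function is Boolean. For closed $U$, we can compute $y_U$ with at most $|U|$ adaptive queries to $x$. So $h_\xi$ is a sum of real-valued decision trees of depth at most $d$, and it has degree at most $d$.

*Claim. If $x$ is regular, every coordinate in $I(x)$ is an address under $y(x,\xi)$.*

We prove by induction on $t$ that the first $t$ queries are the addresses of a closed set $W$ of $t$ registers. Let $i$ be the next query, so that $t<T$ and $p(i\mid\rho_W)=1$. Choose a minimal closed $B\subseteq W$ with $p(i\mid\rho_B)\ge\theta$. Minimality and regularity give (5). Thus $i=\alpha_v$ for some $v$ with $B(v)=B$, and $W\cup\{v\}$ is closed. This proves the claim.

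If $x$ is regular and $y(x,\xi)$ is good, then $x^{\mathcal R}$ agrees with $x$ on $I(x)$. Hence
$$h_\xi(x)=F(x^{\mathcal R})=F(x).\tag{10}$$
For uniform $x$ and $\xi$, each $y$ that makes $\mathcal R$ clean is read with probability exactly $q^{-r}$. So (10) holds with probability at least $1-3\delta$. Fix $\xi$ by averaging. ∎

*Proof of Theorem 1 for product spaces.* On a uniform space $[q]^N$, Theorem 2 gives a tree $F$ of depth at most $36d^4$ that is $C\varepsilon^{1/(2d)}$-close to $f$. Then $W^{>d}(F)\le2\varepsilon+2C\varepsilon^{1/(2d)}$, and Proposition 9 applies when $\varepsilon$ is small.

For a general product space, an arbitrarily small perturbation makes all atom probabilities in all factors positive multiples of some $1/q$. Choose maps $\phi_i:[q]\to X_i$ carrying the uniform measure to these measures, and apply the uniform case to $f\circ\phi$ to obtain $h$. For each $i$ and $a\in X_i$, choose $s_i(a)\in\phi_i^{-1}(a)$ independently and uniformly. Then $h\circ s$ is Boolean of degree at most $d$. Its expected distance from $f$ equals the distance of $h$ from $f\circ\phi$. ∎

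## 5. Proof of Theorem 1 for $S_n$

Fix $T=36d^4$. In this section, $o(1)$ tends to zero as $n\to\infty$, uniformly over all trees of depth at most $T$.

Let $f$ be computed by such a tree on $S_n$. We may assume that it never queries a line it has already seen, whether as a query or as an answer. Let $\Omega=[n]^{2n}$ have one coordinate for each line, whose value is a line of the opposite kind. The map $\pi\mapsto(\pi,\pi^{-1})$ embeds $S_n$ in $\Omega$, and restriction to $S_n$ does not increase degree.

Run the tree on $x\in\Omega$, aborting with output $0$ if an answer is a line already seen. This defines an extension $F$ of $f$. A uniform input aborts with probability $o(1)$. A non-aborted transcript of length $t$ has probability $n^{-t}$ on $\Omega$ and at least $n^{-t}$ on $S_n$. So the two transcript distributions are at total variation distance $o(1)$.

**Lemma 10.** $W^{>d}(F)=W^{>d}(f)+o(1)$.

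*Proof.* Fix $\gamma\in(0,1)$. Obtain $x'$ from a uniform $x\in\Omega$ by keeping each coordinate with probability $\gamma$ and resampling it otherwise. Let $\pi'$ be a $\gamma$-correlated copy of a uniform $\pi$. We compare the pairs of transcripts produced by $(x,x')$ and by $(\pi,\pi')$.

Call a pair of non-aborted transcripts *generic* if an answer in either one can appear in the other only as the answer to the same query. On $\Omega$, the pair is generic with probability $1-o(1)$. Indeed, expose one run and the set of resampled coordinates. Each answer in the other run is then either a copy of an exposed answer to the same query, or a fresh uniform line.

Consider a generic pair of lengths $t,t'$. Suppose it has $a$ common queries with equal answers and $b$ common queries with different answers. Its probability on $\Omega$ is
$$(1+o(1))\,\gamma^a(1-\gamma)^b\,n^{-(t+t'-a)}.\tag{11}$$

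On $S_n$, the first transcript has probability at least $n^{-t}$. Given it, with probability $\gamma^a(1-\gamma)^b$ the $a$ common edges are kept and the edges at the other $b$ common queries are discarded. Condition on this as well. Let $\Lambda$ consist of the lines of the first transcript and the queries of the second.

Each of the remaining $t'-a$ queries of the second transcript has its $\pi'$-partner outside $\Lambda$ with probability $1-o(1)$. If its edge was discarded, it is rematched uniformly among a set of lines that with high probability has size at least $(1-\gamma)n/2$. If its edge was kept, then by genericity it is outside the first transcript, so its $\pi$-partner is uniform among $n-t$ lines.

By symmetry, all assignments of distinct partners outside $\Lambda$ to these queries are equally likely. By genericity, the second transcript prescribes one such assignment. Thus (11) is a lower bound for the probability of the pair on $S_n$.

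The two distributions of pairs are therefore at total variation distance $o(1)$. By Lemma 5(b),
$$\sum_{k\le T}\gamma^k\|F^{=k}\|_2^2=\mathbb EF(x)F(x')=\sum_{k\le T}\gamma^k\|f^{=k}\|_2^2+o(1).$$
Using $T+1$ fixed values of $\gamma$, we conclude that corresponding coefficients differ by $o(1)$. ∎

We now prove the theorem. We may assume $n\ge n_0(d,\delta)$. There are only finitely many Boolean functions on smaller groups, and we can take $\varepsilon$ below every positive value of $W^{>d}$ among them.

By Theorem 2, we may replace $f$ by a tree of depth at most $T$, at a cost $O(\varepsilon^{1/(2d)})$ in both distance and $W^{>d}$. For small $\varepsilon$ and large $n$, Lemma 10 then gives $W^{>d}(F)\le\varepsilon_1(d,T,\delta)$.

Since $S_n$ is a tiny subset of $\Omega$, the statement of Proposition 9 is not enough. We run its construction on $\Omega$ with one change. In the list defined by (5), omit every line that occurs as a *value* of $\rho_B$. Addresses still depend only on $y_{B(v)}$ and still satisfy (5), so Steps 2–4 are unaffected. The claim in Step 5 also remains true, because the tree never queries a line it has received as an answer.

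It remains to show that (10) usually holds when $x=(\pi,\pi^{-1})$. Regularity depends only on the transcript, so this $x$ is regular with probability at least $1-\delta-o(1)$.

Call $y$ *free* if no line occurs twice among the addresses $\alpha_v\ne*$ and their values $y_v$. Let $y$ be uniform. Two given values coincide with probability at most $1/n$. The line $y_u$ cannot equal $\alpha_v$ when $u\in B(v)$, by the change just made. When $u\notin B(v)$, the index $y_u$ is independent of $\alpha_v$, so equality has probability at most $1/n$. Hence $y$ is both good and free with probability at least $1-2\delta-2r^2/n$.

A free $y$ with $t$ addresses other than $*$ prescribes a matching of size $t$. It is therefore read from a uniform pair $(\pi,\xi)$ with probability
$$\frac{n^{-(r-t)}}{n(n-1)\cdots(n-t+1)}\ge n^{-r}.$$
So (10) holds on $S_n$ with probability at least $1-3\delta-2r^2/n-o(1)$. Since $r$ is bounded in terms of $d$ and $\delta$, this is at least $1-4\delta$ for large $n$. For some $\xi$, the restriction of $h_\xi$ to $S_n$ is then a Boolean function of degree at most $d$ that is $4\delta$-close to $f$. Rescaling $\delta$ completes the proof. ∎

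## 6. Linear error: proof of Theorem 3

As in [11, 10], we round one degree at a time, starting from the top. We obtain near-integrality from random subcubes, as Filmus [7] does for $d=1$. The next lemma plays the role of Keller and Klein's shifted sorted derivatives. We write $\equiv$ for equality modulo $V_{k-1}$.

**Lemma 11.** Let $k\le d$, $n\ge k(2k+1)$ and $L_k=(k!)^{2k+1}$. There are linear functionals $c_M$ on $V_k$, indexed by the matchings of size $k$, such that
$$P\equiv\sum_{|M|=k}c_M(P)\,x_M\qquad\text{for all }P\in V_k,$$
and each $L_kc_M$ is a signed sum of at most $C$ of the functionals $\partial_S$.

*Proof.* The case $k=0$ is trivial. Write $P\equiv\sum_{|M|=k}p_Mx_M$, and let $E_e$, for $e\in[n]^2$, be the matrix units. Define a $k$-linear form $p$ on matrices by setting $p(E_{e_1},\dots,E_{e_k})=p_M$ if the $e_t$ enumerate a matching $M$ of size $k$, and zero otherwise. The permutation matrix $X=\sum_ex_eE_e$ satisfies $p(X,\dots,X)\equiv k!\,P$.

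Fix a matching $A=\{(a_t,b_t):1\le t\le k\}$ and put
$$R_t(i,j)=E_{ij}+E_{a_tb_t}-E_{ib_t}-E_{a_tj}.$$
All line sums of $X$ equal one, so $\sum_ex_eR_t(e)-X$ is a constant matrix. Hence
$$k!\,P\equiv\sum_{e_1,\dots,e_k}p\big(R_1(e_1),\dots,R_k(e_k)\big)\,x_{e_1}\cdots x_{e_k}.\tag{12}$$
We may discard the tuples that do not enumerate a matching of size $k$, since their monomials vanish or have lower degree.

If a tuple avoids the lines of $A$, its coefficient is $\partial_SP$ for the frame formed by the $e_t$ and the $(a_t,b_t)$. Let $T_AP$ be the sum of these terms, divided by $k!$. Then $P-T_AP$ is congruent to a combination of monomials whose matchings touch a line of $A$.

Suppose, moreover, that every $M$ with $p_M\ne0$ touches a set $\Lambda$ of lines disjoint from those of $A$. Then so does every tuple with a nonzero coefficient in (12), because $R_t(e_t)$ uses only lines of $e_t$ and of $A$.

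Choose $A_1,\dots,A_{2k+1}$ on pairwise disjoint sets of lines. Put $P_0=P$ and $P_s=P_{s-1}-T_{A_s}P_{s-1}$. By induction, $P_s$ is congruent to a combination of monomials touching each of $A_1,\dots,A_s$. A matching of size $k$ has only $2k$ lines, so $P_{2k+1}\equiv0$. Thus $P\equiv\sum_sT_{A_s}P_{s-1}$.

Each coefficient of $T_AP'$ is $1/k!$ times a sum of $k!$ frame derivatives of $P'$. Each frame derivative of $T_AP'$ is a signed sum of $4^k$ of those coefficients. The stated form of $c_M$ follows by induction on $s$. ∎

*Proof of Theorem 3.* Put $\varepsilon=W^{>d}(f)$ and $\alpha=\mathbb Ef$. For bounded $n$ there are finitely many $f$. For these, take a rational representation of $f$ if $\varepsilon=0$ and $f\ne0$, take $Q=0$ otherwise, and enlarge $C$ and $D$. So assume $n$ is large.

Let $D_kP$ denote the random variable $\Delta_{\tau_1}\cdots\Delta_{\tau_k}P(\pi)$, where $\pi$ is uniform and $(\tau_1,\dots,\tau_k)$ is an independent uniform tuple of disjoint transpositions. Let $\Gamma$ be an additive subgroup of $\mathbb R$. Call $P\in V_\ell$ *$\Gamma$-approximable* if for each $0\le k\le\ell$ there is a $\Gamma$-valued random variable $Y_k$, coupled with $(\pi,\tau_1,\dots,\tau_k)$, such that
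$$\mathbb E(D_kP-Y_k)^2=O(\varepsilon n^{-k}),\qquad\Pr[Y_k\ne0]=O(\alpha n^{-k}).\tag{13}$$
The implied constants may grow at each of the $d+1$ rounding steps below.

*The function $f^{\le d}$ is $\mathbb Z$-approximable.* Choose a uniform permutation $\pi_0$ and $N=\lfloor n/2\rfloor$ uniform disjoint transpositions $t_1,\dots,t_N$. The permutations $\pi_0\prod_at_a^{z_a}$, for $z\in\{0,1\}^N$, form a cube. Restriction to this cube does not increase degree. A uniform point of the random cube, with $k$ distinct uniform directions, has the law of $(\pi,\tau_1,\dots,\tau_k)$.

For $g$ of degree at most $d$ on the cube, Parseval's identity bounds the mean square of such a random $k$th derivative by $(4d/N)^k\|g\|_2^2$. In particular,
$$\mathbb E(D_kR)^2\le Cn^{-k}\|R\|_2^2\qquad(R\in V_d).\tag{14}$$

On each cube, let $u$ be a Boolean function of degree at most $d$ nearest to $f$. By (KS), the average of $\|f^{\le d}-u\|_2^2$ over cubes is $O(\varepsilon)$. Since zero is a candidate for $u$, on each cube $\mathbb Eu\le2\,\mathbb Ef$. By (NS), a nonzero $u$ has mean at least $c$. So $u$ is nonzero on an $O(\alpha)$ fraction of the cubes.

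Take $Y_k$ to be the corresponding derivative of $u$. It vanishes unless all $k$ directions are among the $O(1)$ variables on which $u$ depends. Together with the Parseval bound for $f^{\le d}-u$, this gives (13).

*Rounding the top degree.* Let $P\in V_\ell$ be $\Gamma$-approximable. Then $D_\ell P=\partial_SP$ for a uniform $\ell$-frame $S$. For each frame, sample $y(S)\in\Gamma$ from the conditional law of $Y_\ell$ given $S$.

Independently, apply a uniform relabelling of the rows and the columns to the formula in Lemma 11. Each frame occurring in the formula is then uniformly distributed. Define $q_M\in L_\ell^{-1}\Gamma$ by replacing each $\partial_SP$ in $c_M(P)$ by $y(S)$. There are $\Theta(n^{2\ell})$ matchings of size $\ell$. By (13) and Markov's inequality, some outcome satisfies
$$\sum_M(c_M(P)-q_M)^2=O(\varepsilon n^\ell),\qquad\#\{M:q_M\ne0\}=O(\alpha n^\ell).$$

Put $Q_\ell=\sum_Mq_Mx_M$ and $R_\ell=(P-Q_\ell)^{=\ell}$. For uniform $S$, the derivative $\partial_S(P-Q_\ell)$ is a signed sum of $4^\ell$ differences $c_M(P)-q_M$, each with $M$ uniform. Lemma 5(a) therefore gives $\|R_\ell\|_2^2=O(\varepsilon)$.

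If $\ell\ge1$, then $P-Q_\ell-R_\ell\in V_{\ell-1}$ is $L_\ell^{-1}\Gamma$-approximable, using the variables $Y_k-D_kQ_\ell$. The first bound in (13) follows from (14). For the second, $D_kx_M\ne0$ requires that every $\tau_i$ move a row of $M$, and that one of $2^k$ uniform permutations contain $M$. This has probability $O(n^{-k-\ell})$, so $\Pr[D_kQ_\ell\ne0]=O(\alpha n^{-k})$.

Iterate for $\ell=d,\dots,0$, and put $Q=\sum_\ell Q_\ell$ and $D=\prod_\ell L_\ell$. Then $f^{\le d}-Q=\sum_\ell R_\ell$, so $\mathbb E(f-Q)^2=O(\varepsilon)$. Finally, $f-Q$ takes values in $D^{-1}\mathbb Z$, which gives $\Pr[f\ne Q]\le D^2\,\mathbb E(f-Q)^2$. ∎

## 7. Lower bounds

*Proof of Theorem 4.* Put $q=\lceil1/\varepsilon\rceil$. Take the graph from (RS), identify each part with $\mathbb Z/q\mathbb Z$, and write the number of triangles as $\beta q^2$. By deleting triangles if necessary, we may assume $\beta\le1/100$. Let $n$ be a large multiple of $2q$.

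Regard $\pi(1),\pi(2),\pi(3)$ modulo $q$ as vertices in the three respective parts, and let $e(\pi)$ count the edges among them. Then $e$ has degree at most two. Put $s_i=1$ if $\pi(i)\le n/2$, and $s_i=-1$ otherwise. Define
$$P=\big((e-1)s_4+\mathbf 1[e=1]\big)\,s_5\cdots s_{d+1}.$$
This function has degree at most $d$. Its value is $\pm1$ unless $e=3$, in which case it is $\pm2$.

Let $f=\mathbf 1[P>0]$. Since $\Pr[e=3]\to\beta/q$ as $n\to\infty$, we have $W^{>d}(f)\le\varepsilon$. Also $P=-s_4\cdots s_{d+1}$ outside an event of probability at most $3\beta+o(1)$, so $1/3\le\mathbb Ef\le2/3$.

Let $H\in V_d$ be $\pm1$-valued, and put $\gamma=\Pr[H\ne P]$. We show that $\gamma\ge c\beta$. Make the following independent choices.

* Choose a uniform triangle, and uniform lifts $a_1,a_2,a_3\in[n]$ of its vertices.
* Choose $a_4,\dots,a_{d+1}$ uniformly in $[n/2]$.
* Choose $\pi$ uniformly subject to $s_4=\dots=s_{d+1}=-1$.

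With probability $1-o(1)$, the numbers $a_i$ and $\pi(i)$, for $i\le d+1$, are all distinct. Condition on this. The transpositions $\tau_i=(i\ \ \pi^{-1}(a_i))$ are then disjoint. For $A\subseteq[d+1]$, put $\pi_A=\pi\prod_{i\in A}\tau_i$.

Suppose $A\not\supseteq\{1,2,3\}$. Each edge lies in one triangle, and each vertex lies in at most $q$ triangles. So $(\pi_A(1),\dots,\pi_A(d+1))$ takes any given value with probability at most $C/(\beta n^{d+1})$. Given these values, $\pi_A$ is uniform. Hence
$$\Pr[H(\pi_A)\ne P(\pi_A)]\le C\gamma/\beta.$$

If $\gamma<c\beta$, some outcome has $H(\pi_A)=P(\pi_A)$ for all these $A$. The $(d+1)$st derivative of $H-P$ vanishes, so
$$\sum_{A\supseteq\{1,2,3\}}(-1)^{|A|}H(\pi_A)=\sum_{A\supseteq\{1,2,3\}}(-1)^{|A|}P(\pi_A).$$
In these sums $e(\pi_A)=3$, so $P(\pi_A)=2(-1)^{d+1-|A|}$. The right side has absolute value $2^{d-1}$, whereas the left side has absolute value at most $2^{d-2}$. This contradiction proves $\gamma\ge c\beta$.

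Taking $H=2h-1$ gives $\Pr[f\ne h]\ge c\beta-2\beta/q\ge c\beta/2$. The bound on $\beta$ in (RS) completes the proof. ∎

This argument applies to any tripartite graph in which each edge lies in exactly one triangle. Combined with Theorem 1 for $d=3$, it forces $\beta\to0$ as $q\to\infty$. That statement is the Ruzsa–Szemerédi theorem, which implies Roth's theorem [14]. So Theorem 1 itself contains a removal-type theorem, which explains the role of (AT) in its proof.

**The exponent in Theorem 2.** We adapt the Poisson examples of [3]. Fix a small $\lambda>0$, and let $Z$ count the fixed points among the first $\lfloor\lambda n\rfloor$ rows. Then $Z$ has degree one. As $n\to\infty$, it converges in distribution and in all moments to a Poisson variable of mean $\lambda$.

A tree of bounded depth sees no fixed point with probability $1-o(1)$. Conditioned on any such leaf, $Z$ has the same limit. So a Boolean function $\phi(Z)$ with $\phi(0)\ne\phi(1)$ is $\Omega(\lambda)$-far from every tree of bounded depth, once $n$ is large.

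Interpolating $\mathbf 1[Z\ge1]$ at $Z=0,\dots,d$ shows that it has $W^{>d}=O(\lambda^{d+1})$. The polynomial $Z(3-Z)/2$ shows that $\mathbf 1[Z\in\{1,2\}]$ has $W^{>2}=O(\lambda^4)$. So the exponent in Theorem 2 cannot exceed $1/(d+1)$, and $1/(2d)$ is optimal for $d=1,2$.

**Filmus's conjecture for $d=2$.** Take the exclusive-or of $\mathbf 1[Z\ge1]$ and $\mathbf 1[\pi(n)\le n/2]$. It has mean $1/2+o(1)$ and $W^{>2}=O(\lambda^2)$. It is $\Omega(\lambda)$-far from every tree of bounded depth, since one more query would recover $\mathbf 1[Z\ge1]$. By Theorem 2 with $\varepsilon=0$, it is $\Omega(\lambda)$-far from every Boolean function of degree at most two. Together with Theorem 4, this refutes the conjecture of [7] for every $d\ge2$.
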